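# Scaling of two-time functions without a scaling group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coniglio and Nicodemi derived the multiscaling form $C(t,t')=\phi(t)^{f(\beta)}\mathcal S(\beta)$ from exact covariance under a group of time rescalings. Here we assume only that $C$ has a non-degenerate limit under some continuous family of rescalings. No group law, exactness or monotonicity of $C$ is required. We prove that the limit belongs to one of three types: simple scaling, multiscaling, or a multifractal type which the group hypothesis excludes. Apart from one scale-free exception, we also construct the clock $\phi$ and, for differentiable exponents, the amplitude $\mathcal S$. Finally, we determine which exponents an autocorrelation function can have.

## I. Introduction

The two-time correlations of aging magnets, glasses and granular media are usually analyzed by collapsing data taken at different ages onto one curve. Very few functional forms are met in this way, and one would like a reason for this that does not depend on the model.

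Coniglio and Nicodemi [1], building on Ref. [2], gave such a reason. With both times rescaled in the same way, they assumed
$$C(F_lt,F_lt')=l^{-f(t,t')}C(t,t'),\tag{1}$$
together with the group law $F_{l_1}\circ F_{l_2}=F_{l_1l_2}$, and deduced
$$C(t,t')=\phi(t)^{f(\beta)}\mathcal S(\beta),\qquad \beta=\phi(t')/\phi(t).\tag{2}$$
A non-constant exponent $f(\beta)$ is called multiscaling.

A different route is due to Cugliandolo and Kurchan [3]. For a monotone $C$ obeying an asymptotic triangle relation, they obtained Eq. (2) with $f=0$ on each correlation scale. Their relation now underlies the material-time description of glasses [4]. Kurchan [5] found the constraints that positivity puts on the case $f=0$, and Berthier [6] computed an autocorrelation function with multiscaling. In probability theory, limits under prescribed dilations are known to be self-similar [7,8]. In the present problem the rescalings themselves are unknown.

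A data collapse provides only a limit. It gives neither an exact symmetry nor a group law, and solvable models violate each of these (Sec. II D). In this paper we classify the scaling forms from the existence of the limit alone.

For $t\ge t'\ge t_0$ put
$$R(t,t')=\frac{C(t,t')}{\sqrt{C(t,t)C(t',t')}},\qquad W=-\ln R .$$
Theorems 1 and 2 use only that $W$ is real and continuous, with $W(t,t)=0$. If $R$ changes sign one may take $W=1-R$ instead, and if $R$ first drops quickly to a plateau $q$ one may take $W=\max(q-R,0)$.

Let $I$ be an open interval. A *family of frames* is a family of strictly increasing maps $F_s:I\to[t_0,\infty)$, $s\ge1$, jointly continuous in $(s,u)$, such that $F_s(u)\to\infty$ as $s\to\infty$ for every $u$. Our hypothesis is the following.

**(H)** There are a family of frames and a continuous, positive, nondecreasing function $a(s)$ such that
$$\frac{W(F_su,F_su')}{a(s)}\longrightarrow G(u,u')\qquad(s\to\infty),\tag{3}$$
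locally uniformly for $u\ge u'$ in $I$. The limit is *non-degenerate*: it does not vanish identically on any triangle $u_1\le u'\le u\le u_2$ with $u_1<u_2$.

Eq. (1), oriented so that times grow with $l$, gives Eq. (3) with $s=\ln l$. One takes $a(s)=s$ and $G=f(u,u')-\frac12[f(u,u)+f(u',u')]$, or $a=1$ and $G=W$ if this combination vanishes identically.

We call $G$ a *pure power* if $G=c(u-u')^\alpha$ after a continuous increasing change of coordinate on $I$. A *clock* is a continuous, strictly increasing, unbounded function $h(t)$, defined for large $t$.

**Theorem 1.** *Assume (H).*

*(i) After a continuous increasing change of coordinate on $I$,*
$$G(u,u')=e^{\kappa u'}g(u-u'),\qquad\kappa\ge0,\tag{4}$$
*with $\kappa=0$ if $a$ is bounded. Let $|I|\le\infty$ be the length of $I$ in this coordinate.*

*(ii) Suppose that $a$ is bounded or that $G$ is not a pure power. Then there are a clock $h$ and a continuous, positive, nondecreasing function $A$ such that, with $x=h(t)-h(t')$,*
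$$W(t,t')=A(t')\,[g(x)+o(1)],\qquad \frac{A(t)}{A(t')}=e^{\kappa x}+o(1),\tag{5}$$
*as $t'\to\infty$, uniformly for $0\le x\le x_0$, for every $x_0<|I|$.*

Conversely, Eq. (5) gives back Eq. (3) with $F_s(u)=h^{-1}(s+u)$ and $a(s)=A(h^{-1}(s))$. So the hypothesis cannot be weakened.

When $A$ diverges, Eq. (5) fixes the exponent but not the amplitude. The amplitude follows from the asymptotic version of Eq. (1), again with no group law.

**Theorem 2.** *Assume (H) with $a(s)=s$. Suppose that $G$ is not a pure power, that $g$ is continuously differentiable on $(0,|I|)$, and that*
$$W(F_su,F_su')-sG(u,u')\longrightarrow w(u,u')\tag{6}$$
*locally uniformly for $u>u'$. Then, for each $x_0<|I|$, the functions $h$ and $A$ can be chosen so that*
$$W(t,t')=A(t')g(x)+w_0(x)+o(1),\qquad A(t)=e^{\kappa x}A(t')+\sigma x+o(1),\tag{7}$$
*locally uniformly for $0<x\le x_0$. Here $w_0$ is continuous, $\sigma\ge0$, and $\sigma=0$ if $\kappa>0$.*

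With $\phi=e^h$, $x=-\ln\beta$ and a suitable amplitude $\mathcal S$, the two theorems leave three possibilities.

| Type | Condition | Asymptotic form of $R(t,t')$ |
|---|---|---|
| I, simple scaling | $A$ bounded | $\mathcal S(\beta)$ |
| II, multiscaling | $A\to\infty$, $\kappa=0$ | $[\phi(t')^\sigma\,\ell(\phi(t'))]^{-g(x)}\,\mathcal S(\beta)$ |
| III, multifractal | $\kappa>0$ | $\exp[-c\,\phi(t')^\kappa g(x)]\,\mathcal S(\beta)$ |

Here $c>0$, and $\ell$ is slowly varying in Karamata's sense [9]. For the normalized function, Eq. (2) covers type I and the part of type II with $\sigma>0$ and $\ell=1$.

In type I, the scaling function of a true autocorrelation must be positive definite in $x$ [5]. The other two types have no such restriction.

**Theorem 3.** *Let $h$ be a clock, and let $A$ be continuous, positive and nondecreasing, tend to infinity, and obey the second relation in Eq. (5) for every $x_0$. Let $g$ be continuous on $[0,\infty)$ with $g(0)=0$. There is a stochastic process whose autocorrelation obeys the first relation in Eq. (5), for every $x_0$, if and only if $g\ge0$.*

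For monotone $W/a$, the leading shape can also be reached by the triangle argument of Ref. [3]. To our knowledge, the general statement of Theorem 1 and Theorems 2 and 3 are new.

## II. The general "group-free" case

Two overlapping frames view the same piece of $W$, so the map relating them is almost a symmetry of $G$. We use this to recover a group, and then a clock.

### A. Similarities of the limit

For a compact interval $U\subset I$, let $m(U)$ be the maximum of $|G(u,u')|$ over $u\ge u'$ in $U$. It is continuous in the endpoints and monotone under inclusion. By non-degeneracy it vanishes only when $U$ is a point. Inside a fixed compact interval, therefore, $m(U)$ is small if and only if $U$ is short.

A *similarity* with *factor* $\lambda>0$ is a continuous, strictly increasing map $H$ from a subinterval of $I$ into $I$ such that
$$G(Hu,Hu')=\lambda\,G(u,u').$$
It satisfies $m(HU)=\lambda m(U)$. We call it an *isometry* if $\lambda=1$. We call it *complete* if its domain is open and its graph is closed in $I\times I$, so that the graph runs from boundary to boundary.

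The *transition* from $s'$ to $s$ is the map $F_s^{-1}\circ F_{s'}$. It is complete in the same sense, and we assign to it the factor $a(s')/a(s)$.

We write $H_n\to\mathrm{id}$ if the domains eventually contain each compact subset of $I$ and the convergence is uniform there.

**Lemma 1.** *Two similarities with the same factor which agree at one point agree on their common domain.*

*Proof.* Suppose $H_1p=H_2p$ and $H_1v<H_2v$ for some $v>p$. Then $K=H_2^{-1}H_1$ is an isometry of $[p,v]$ into itself, with $Kv<v$. The intervals $[K^{n+1}v,K^nv]$ all have the same positive $m$, but their lengths tend to zero. This is impossible. The case $v<p$ is symmetric. ∎

**Lemma 2.** *Let $H_n$ be complete similarities, or transitions with $s_n,s_n'\to\infty$. Suppose that their factors tend to $\lambda\in(0,\infty)$, and that $H_np_n=q_n$ with $p_n\to p$ and $q_n\to q$ in $I$. Then a subsequence converges to a complete similarity $H$ with factor $\lambda$ and $Hp=q$, locally uniformly on the domain of $H$. If $\lambda=1$ and $p=q$, then $H_n\to\mathrm{id}$.*

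*Proof.* The graphs are monotone curves in the $(u,v)$ plane, hence 1-Lipschitz in each coordinate when parametrized by $u+v$. By the Arzelà–Ascoli theorem, a subsequence converges inside $I\times I$ to a monotone curve through $(p,q)$ that runs from boundary to boundary.

Any two ordered points $(u,v)$, $(u',v')$ of this curve satisfy $G(v,v')=\lambda G(u,u')$. For transitions this follows from Eq. (3). A horizontal or vertical segment would make $G$ vanish on a triangle, so the curve is the graph of a complete similarity. The last assertion follows from Lemma 1. ∎

**Lemma 3.** *For $p_-<p<q$ in $I$ there is a complete similarity with $Hp=q$ and*
$$1\le\lambda\le \frac{m([p_-,q])}{m([p_-,p])}.$$
*If $a$ is bounded, it can be taken to be an isometry.*

*Proof.* Let $s_n$ minimize $F_s(p_-)$ over $s\ge n$. By continuity there is $s_n'>s_n$ with $F_{s_n'}(p)=F_{s_n}(q)$. The choice of $s_n$ gives
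$$F_{s_n'}([p_-,p])\subset F_{s_n}([p_-,q]).$$
Comparing the maxima of $|W|$ over these two intervals,
$$a(s_n')\,[m([p_-,p])+o(1)]\le a(s_n)\,[m([p_-,q])+o(1)].$$
Also $a(s_n')\ge a(s_n)$, and the ratio tends to 1 if $a$ is bounded. Now apply Lemma 2. ∎

Call a sequence of similarities *small* if $H_n\to\mathrm{id}$ and no $H_n$ is the identity. Letting $q-p\to0$ in Lemma 3, and using Lemma 2, we obtain small sequences that move any prescribed points $p_n$ of a compact set.

### B. The shape of the limit

The next lemma builds a coordinate by counting steps, an idea that goes back to Hölder [10].

**Lemma 4.** *Let $H_n$ be a small sequence such that each compact set contains no fixed point of $H_n$ for large $n$. Then Eq. (4) holds in some coordinate, for some real $\kappa$. If the $H_n$ are isometries, then $\kappa=0$.*

*Proof.* Replacing $H_n$ by its inverse where necessary, we may assume that $H_nu>u$ on intervals exhausting $I$. Let $\lambda_n$ be the factor of $H_n$, and fix $p<q$. Let $\nu_n(u)$ be the integer $j$ for which
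$$H_n^jp\le u<H_n^{j+1}p .$$
It is defined on any compact set for large $n$, and $k_n=\nu_n(q)\to\infty$. Write $\nu_n(U)$ for its increment over an interval $U$. This increment is unchanged by $H_n$.

Let $J\supset[p,q]$ be a compact interval in the interior of $[z,z']\subset I$. Suppose that $H_n^j$, with $j\ge0$, sends $u\in J$ to $v\in J$. Then $H_n^j$ maps $[z,u]$ into $[z,z']$, and $H_n^{-j}$ maps $[v,z']$ into $[z,z']$. Comparing the values of $m$ gives
$$B^{-1}\le\lambda_n^j\le B,\tag{8}$$
with $B$ independent of $n$ and $j$. By inversion the same holds for $j<0$.

We claim that for every $\eta>0$ there is $\eta'>0$ such that, for large $n$,
$$\nu_n(U)\le\nu_n(V)\quad\text{whenever } U,V\subset J,\ |U|\le\eta',\ |V|\ge\eta.\tag{9}$$
Indeed, some power of $H_n$ sends the left end of $U$ into the first half of $V$. If the image of $U$ did not stay inside $V$, the second half $V_2$ would satisfy $m(V_2)\le B\,m(U)$. This is false for small $\eta'$.

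We use Eq. (9) in two ways.

- Cutting $[p,q]$ into $r$ equal parts shows that $\nu_n(U)\le k_n/r$ for all sufficiently short $U$.
- Cutting $[p,q]$ into pieces shorter than $\eta'$ shows that $\nu_n(V)/k_n$ stays bounded away from zero for each fixed $V$.

Hence, along a subsequence, $\nu_n/k_n$ converges locally uniformly on $I$ to a continuous, strictly increasing function. We take this function as the new coordinate. By Eq. (8) we may also assume $\lambda_n^{k_n}\to e^\kappa$.

In the new coordinate, $H_n^{\lfloor yk_n\rfloor}$ converges to the translation $\tau_y:u\mapsto u+y$, and its factor converges to $e^{\kappa y}$. Therefore $G(u+y,u'+y)=e^{\kappa y}G(u,u')$ whenever all four points lie in $I$. This is Eq. (4). ∎

Fixed points are handled by a commutator argument, familiar from the theory of group actions on the line [11].

**Lemma 5.** *If a small sequence has fixed points $p_n$ in a compact set, then $G$ is a pure power.*

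*Proof.* By Lemma 1 the factors $\lambda_n$ differ from 1. So $p_n$ is the only fixed point of $H_n$, since an interval between two fixed points would satisfy $m=\lambda_nm$.

Choose a small sequence $K_n$ with $K_np_n\ne p_n$. The commutators $H_n^{-1}K_n^{-1}H_nK_n$ are isometries and tend to the identity. They move $p_n$, because $H_n$ does not fix $K_np_n$. By Lemma 1 they have no fixed point at all. Lemma 4 then gives a coordinate in which $G=g(u-u')$.

In this coordinate translations are isometries. For small $y$, apply Lemma 1 to the maps
$$u\mapsto H_n(u+y)\qquad\text{and}\qquad u\mapsto H_n(u)+H_n(p_n+y)-p_n .$$
They agree at $p_n$, so $H_n(u+y)-H_n(u)$ does not depend on $u$. Thus $H_n$ is affine, with slope $\mu_n\ne1$ tending to 1. It follows that $g(\mu_nx)=\lambda_ng(x)$ on any compact subset of $(0,|I|)$ for large $n$.

Write $\lambda_n=\mu_n^{\alpha_n}$ and pick $x_1$ with $g(x_1)\ne0$. Given $x$, choose integers $j_n$ with $\mu_n^{j_n}x_1\to x$. Then
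$$g(x)=g(x_1)\lim_n(\mu_n^{j_n})^{\alpha_n}.$$
Taking $x\neq x_1$ close to $x_1$ shows that $\alpha_n$ has a finite limit $\alpha$. Hence $g(x)=g(x_1)(x/x_1)^\alpha$ for all $x$. ∎

*Proof of Theorem 1(i).* A pure power has the form (4) with $\kappa=0$. Suppose that $G$ is not a pure power. By Lemma 5, every small sequence satisfies the hypothesis of Lemma 4, and Eq. (4) follows. From now on we use this coordinate, with $0\in I$. Two rigidity properties hold.

**(P1)** There is a compact interval $J_0$ around 0 such that, among the similarities defined on $J_0$ and fixing 0, the identity is isolated in the uniform norm.

Otherwise we could form a small sequence fixing 0, against Lemma 5.

**(P2)** There is $\varepsilon>0$ such that every complete similarity with $|H(0)|\le\varepsilon$ and $|\ln\lambda|\le\varepsilon$ is a translation. In particular $\ln\lambda=\kappa H(0)$.

Indeed, for small $\varepsilon$ the map $H-H(0)$ is close to the identity on $J_0$, by Lemma 2. So it is the identity there by (P1), and Lemma 1 extends this to the whole domain.

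Finally, take $p=0$ and a small $q>0$ in Lemma 3. By (P2) the resulting similarity is a translation, so $e^{\kappa q}\ge1$, with equality if $a$ is bounded. ∎

Property (P2) also shows that, when $G$ is not a pure power, the coordinate is unique up to affine changes. Whether $\kappa$ vanishes is then an intrinsic property of the limit.

### C. The clock

Lemma 2 requires control of $a(s')/a(s)$. The frames may move back and forth as $s$ grows, so this control has to be proved.

**Lemma 6.** *Under the assumptions of Theorem 1(ii), the following holds for all sufficiently small $\delta>0$. Suppose that $s_n,s_n'\to\infty$ and*
$$F_{s_n'}(0)=F_{s_n}(y_n),\qquad y_n\ge0,\qquad y_n\to y\le\delta .$$
*Then $a(s_n')/a(s_n)\to e^{\kappa y}$, and the transitions converge to $\tau_y$.*

*Proof.* If $a$ is bounded, then $\kappa=0$ and every limit of transitions is an isometry. By Lemma 1 it is $\tau_y$.

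Otherwise (P2) holds. Multiplying $a$ by $s/(s+1)$, we may assume it strictly increasing.

Consider first $y_n=0$. Suppose that $D_n=|\ln a(s_n')-\ln a(s_n)|\ge\varepsilon'$ along a subsequence, where $0<\varepsilon'\le\varepsilon$. Regarded as a function of $\ln a(s)$, the quantity $F_s(0)$ is continuous and has equal values at the ends of an interval of length $D_n$. By the universal chord theorem [12], for every positive integer $k$ such a function has equal values at two points at distance $D_n/k$.

Choose $k$ with $\varepsilon'/2\le D_n/k\le\varepsilon'$. Lemma 2 then produces a complete similarity that fixes 0 and has $\varepsilon'/2\le\ln\lambda\le\varepsilon'$. This contradicts (P2). So the factors tend to 1, and the transitions tend to the identity.

For general $y_n$, take $\delta<\varepsilon$ with $\kappa\delta<\varepsilon$. By the case just proved, we may make two replacements, changing $y_n$ only by $o(1)$:

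- replace $s_n$ by the last parameter with the same value of $F_s(0)$;
- replace $s_n'$ by the first parameter from then on at which the value $F_{s_n'}(0)$ is reached.

For $s$ between the two, $F_s(0)$ lies in $F_{s_n}([0,y_n])$. If $\ln[a(s)/a(s_n)]$ reached $\varepsilon$ in this range for infinitely many $n$, Lemma 2 would give a complete similarity with $0\le H(0)\le\delta$ and $\ln\lambda=\varepsilon>\kappa\delta$. This again contradicts (P2). So the factors stay in $[1,e^\varepsilon]$, and by (P2) every subsequential limit is $\tau_y$. ∎

*Proof of Theorem 1(ii).* Start from any $s_0$, and let $s_{n+1}$ be the last $s$ for which $F_s(0)=F_{s_n}(\delta)$. The sequence $s_n$ increases. It tends to infinity, since a finite limit $s$ would give $F_s(0)=F_s(\delta)$. Define
$$h(F_{s_n}u)=n\delta+u\qquad(0\le u\le\delta).\tag{10}$$
Put $A(F_{s_n}0)=a(s_n)$, and interpolate $\ln A$ linearly in $h$.

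By Lemma 6, consecutive transitions converge to $\tau_\delta$ and their factors converge to $e^{\kappa\delta}$. Composing a bounded number of them gives
$$h(F_su)-h(F_s0)\to u,\qquad A(F_su)/a(s)\to e^{\kappa u},\tag{11}$$
locally uniformly on $I$, along the sequence $s=s_n$. For a general large $s$, the point $F_s(0)$ lies between some $F_{s_n}(0)$ and $F_{s_{n+1}}(0)$. Lemma 6, applied to these two neighbors, extends Eq. (11) to all $s$.

Now fix $u'$ with $[u',u'+x_0]\subset I$. Every large $t'$ equals $F_s(u')$ for some large $s$. If $x=h(t)-h(t')\le x_0$, then $t=F_s(u)$ with $u=u'+x+o(1)$. Eqs. (3), (4) and (11) now give Eq. (5). ∎

A pure power has no scale of its own, which is why it is set aside. For $W=t-t'$, for example, the frames $F_s(u)=b(s)+su$ on $I=(0,1)$ satisfy (H) for every continuous $b(s)\ge t_0$ tending to infinity. The normalization is then unrelated to the age.

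### D. Some examples

*The XY chain.* After a quench to zero temperature the phase obeys the diffusion equation. For a Gaussian initial phase with white-noise gradient, one finds [13]
$$W(t,t')=c\left[2\sqrt{t+t'}-\sqrt{2t}-\sqrt{2t'}\right].$$
This satisfies Eq. (1) exactly, with $f=W$ and $F_lt=(1+\ln l)^2t$. These maps violate the group law. In the coordinate $u=\ln t$ the limit $G=W$ has the form (4) with $\kappa=1/2$.

The limit is not a pure power. If some power of $W$ were additive over adjacent intervals, its behavior near $t=t'$ would force $W=c\sqrt2\,(t^{1/4}-t'^{1/4})^2$, which is false as $t'\to0$. Hence no change of clock makes the exponent $f$ a function of $\beta$. Eq. (1) alone therefore does not imply the conclusion of Ref. [1].

*The multifractal form.* The form $C=t^{f(\beta)}\mathcal S(\beta)$ with $\beta=\ln t'/\ln t$ was obtained in Ref. [1] from a transformation that mixes the two times. It satisfies Eq. (6) under the non-mixing maps $F_st=t^s$, and is of type III with $h=\ln\ln t$ and $\kappa=1$.

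*The conserved $O(\infty)$ model.* Expanding the autocorrelation function of Ref. [6] at fixed $t/t'$ gives type II, with
$$h=A=\ln t,\qquad g(x)=\frac d8\left[1-\frac1{\cosh(x/2)}\right]$$
in dimension $d$. Here the dilations of time form a group, but Eq. (1) holds only asymptotically.

## III. The "multiscaling" case

We now prove Theorem 2. Errors in the clock are multiplied by the large parameter $s$, so the clock must be found to accuracy $o(1/s)$.

Write a pair of points as $(u+x,u)$, and let $G\circ H$ mean that $H$ is applied to both. The first-order change of $G$ under a displacement $X(u)$ and a relative change $b$ of normalization is
$$L(X,b)=e^{\kappa u}\Big\{g'(x)\,[X(u+x)-X(u)]+g(x)\,[\kappa X(u)+b]\Big\}.\tag{12}$$

**Lemma 7.** *Let $J\subset I$ be a compact interval containing $J_0$ in its interior. Let $\xi_n$ be continuous on $J$, with $\xi_n(0)=0$ and $\xi_n\to0$ uniformly. Let $\mu_n\to1$ and $s_n\to\infty$. Suppose that*
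$$s_n\,[\mu_n\,G\circ(\mathrm{id}+\xi_n)-G]\to r$$
*for pairs in $J$, locally uniformly in $x>0$. Then $s_n\xi_n\to X$ uniformly and $s_n(\mu_n-1)\to b$, where $(X,b)$ is the unique solution of $L(X,b)=r$ with $X$ continuous and $X(0)=0$.*

*Proof.* There is a compact interval $U\subset(0,|J|/2)$ on which neither $g'$ nor $g'-\kappa g$ vanishes. Otherwise $|g'|\le\kappa|g|$ near zero, and $g(0)=0$ would force $g$ to vanish there.

We first prove uniqueness. If $L(X,b)=0$, then for $x\in U$
$$X(u+x)=\Big[1-\kappa\frac{g(x)}{g'(x)}\Big]X(u)-b\,\frac{g(x)}{g'(x)} .$$
The bracket has constant sign on $U$. Integrating against a smooth nonnegative bump in $x$ shows that $X$ is smooth on the interior of the left half of $J$ and slightly beyond. The same identity at fixed $x$ extends this to the whole interior of $J$.

The equation $L(X,b)=0$ now says that the flow of $X$ at time $y$ is a similarity with factor $e^{-by}$. If $X(0)=0$, this flow fixes 0. By (P1) it is the identity on $J_0$, so $b=0$. Lemma 1 then gives $X=0$ on $J$.

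To prove convergence, put
$$e_n=\max|\xi_n|+|\mu_n-1|+1/s_n,\qquad X_n=\frac{\xi_n}{e_n},\quad b_n=\frac{\mu_n-1}{e_n},\quad\theta_n=\frac1{s_ne_n}.$$
Since $g$ is continuously differentiable,
$$L(X_n,b_n)=\theta_nr+o(1),$$
locally uniformly in $x>0$.

Let $x$ vary in $U$. Solve this relation for $X_n(u+x)$ at fixed $u$, or for $X_n(u)$ at fixed $u+x$. Near every point of $J$, this writes $X_n$ as a bounded combination of fixed continuous functions, plus $o(1)$. So every subsequence has a further subsequence along which $(X_n,b_n,\theta_n)$ converges uniformly.

The limit $(X,b,\theta)$ satisfies $L(X,b)=\theta r$ and $\max|X|+|b|+\theta=1$. By uniqueness $\theta\ne0$. Dividing by $\theta$, and using uniqueness again, proves the lemma. ∎

*Proof of Theorem 2.* Choose a compact interval $J\subset I$, longer than $x_0$, with $J_0$ in its interior. We take $\delta$ small compared with all the margins, so that $J$ can be shortened by a few multiples of $\delta$ when needed.

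For sequences as in Lemma 6, write the transition as $u\mapsto u+y_n+\xi_n(u)$, where $\xi_n(0)=0$. Applying Eq. (6) in both frames,
$$s_n'G+w=s_ne^{\kappa y_n}\,G\circ(\mathrm{id}+\xi_n)+w\circ\tau_y+o(1).$$
We use Lemma 7 with large parameter $s_n'$ and $\mu_n=s_ne^{\kappa y_n}/s_n'$. It gives
$$w-w\circ\tau_y=L(X_y,b_y),\qquad s_n'\xi_n\to X_y,\qquad s_ne^{\kappa y_n}-s_n'\to b_y.\tag{13}$$
These limits hold for all sequences $y_n\to y$. A diagonal argument therefore shows that $(X_y,b_y)$ is continuous in $y\in[0,\delta]$.

Next we determine $w$ by averaging. Put
$$\bar w=\frac1\delta\int_0^\delta w\circ\tau_y\,dy .$$
By Eq. (13), $w-\bar w$ lies in the range of $L$. Moreover, at fixed $x$,
$$\partial_u\bar w=(w\circ\tau_\delta-w)/\delta=L(Z,\sigma)$$
for some continuous $Z$ and some constant $\sigma$.

If $\kappa>0$, then $L(X,b)=L(X+b/\kappa,0)$, so all constants can be absorbed and we take $\sigma=0$. If $\kappa=0$, then $L(X,b)=L(X,0)+bg$. In both cases Eq. (12) gives $\partial_uL(Z_1,0)=L(Z,0)$, where
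$$Z_1(u)=e^{-\kappa u}\int_0^ue^{\kappa v}Z(v)\,dv .$$
Integrating in $u$, we obtain continuous functions $w_0$ and $Y$ such that
$$w=w_0(x)+\sigma u\,g(x)+L(Y,0)\qquad\text{on }J.\tag{14}$$

The last term can be removed by adjusting the frames. Extend $Y$ continuously, with compact support in $I$, and let $Y_s$ be its mollification at width $s^{-1/2}$. For large $s$ the maps
$$\tilde F_s(u)=F_s\big(u-Y_s(u)/s\big)$$
form a family of frames. They satisfy the hypotheses of the theorem with the same $G$, and with $w$ replaced by $w-L(Y,0)$. On $J$ this equals $w_0+\sigma ug$.

For the new frames, Eq. (13) thus has $X_y=0$ and $b_y=-\sigma y$. Construct the sequence $s_n$ and the clock (10) from them. Consecutive transitions now equal $\tau_\delta+o(1/s_n)$, and
$$s_{n+1}=e^{\kappa\delta}s_n+\sigma\delta+o(1).\tag{15}$$
Since $s_n$ increases, $\sigma\ge0$.

For $0\le u\le\delta$, define $A(\tilde F_{s_n}u)$ as $e^{\kappa u}s_n+\sigma u$, plus the linear correction that makes it equal to $s_{n+1}$ at $u=\delta$. By Eq. (15) this correction is $o(1)$. Composing a bounded number of transitions, and using $\kappa\sigma=0$, we find uniformly on $J$
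$$h(\tilde F_{s_n}u)=n\delta+u+o(1/s_n),\qquad A(\tilde F_{s_n}u)=e^{\kappa u}s_n+\sigma u+o(1).$$

Every late pair of times with $x\le x_0$ lies in some $\tilde F_{s_n}(J)$. There, Eq. (6) reads
$$W=(e^{\kappa u}s_n+\sigma u)\,g(x)+w_0(x)+o(1).$$
The error $o(1/s_n)$ in the clock changes this only by $o(1)$, because $g$ is locally Lipschitz for $x>0$. This proves Eq. (7). ∎

The forms in the table now follow. If $\kappa=0$, Eq. (7) says that $e^A\phi^{-\sigma}$ is a slowly varying function of $\phi$. If $\kappa>0$, Eq. (15) shows that $e^{-\kappa n\delta}s_n$ has increments $o(e^{-\kappa n\delta})$. Summing them gives $A=c\,\phi^\kappa+o(1)$.

### A. An example for every exponent

We finish with Theorem 3. The Cauchy–Schwarz inequality gives $R\le1$, so $g\ge0$ is necessary.

For the converse, use the clock $u=h(t)$ as the time variable. Put
$$\gamma(y)=\frac{2g(y)}{1+e^{\kappa y}},\qquad T_\rho(x)=\max\Big(1-\frac{|x|}\rho,\,0\Big),$$
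$$B_{y,\rho}(x)=2T_\rho(x)+T_\rho(x-y)+T_\rho(x+y).$$
The Fourier transform of $B_{y,\rho}$ is $2(1+\cos y\omega)\hat T_\rho(\omega)\ge0$, so $B_{y,\rho}$ is positive definite. Define
$$C(u,u')=\int_0^\infty\!dy\int_0^1\!d\rho\;B_{y,\rho}(u-u')\sqrt{P_u(y,\rho)\,P_{u'}(y,\rho)},$$
$$P_u(y,\rho)=\exp\big[-A(u)\gamma(y)-A(u)^2\rho-y\big].$$
This kernel is continuous and strictly positive. As a mixture of positive definite kernels, it is the covariance of a Gaussian process.

Let $0\le x=u-u'\le x_0$, and write $A=A(u')$ and $\bar A=[A(u)+A(u')]/2$. Fix $0<\eta<1$, and let $\Omega(\eta)$ be the modulus of continuity of $\gamma$ on $[0,x_0+1]$.

For an upper bound, the region $\rho>\eta$ contributes at most $4e^{-\eta A^2}$. In the region $\rho\le\eta$, the integrand vanishes unless $|y-x|<\eta$ or $x<\eta$. In either case this region contributes at most $4e^{-\bar A[\gamma(x)-\Omega(\eta)]}$.

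For a lower bound, keep only $A^{-2}\le\rho\le2A^{-2}$ and $x\le y\le x+A^{-2}/2$. There $B_{y,\rho}\ge1/2$, and the terms containing $\rho$ in the exponent are bounded. Hence
$$C\ge\text{const}\cdot A^{-4}\,e^{-\bar A[\gamma(x)+o(1)]}.$$

Since $\eta$ is arbitrary, the two bounds give, uniformly in $x$,
$$-\ln C=\bar A\,\gamma(x)+o(A)=A\,[g(x)+o(1)].$$
At $x=0$ this gives $\ln C(u,u)=o(A(u))$, so normalizing $C$ does not change the result. ∎

## IV. Conclusions

The group structure postulated in Ref. [1] need not be assumed. It is forced by the existence of a non-degenerate scaling limit, even for a non-monotone correlation function. The group obtained in this way may also rescale $\ln C$. This adds the multifractal type to simple scaling and multiscaling, and there is no fourth type. In types II and III, every continuous nonnegative exponent vanishing at equal times is attained, to leading order, by a true autocorrelation function.

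The results have four limitations:

- Both times are rescaled by the same map, whereas Ref. [1] also allows two different maps.
- For a pure power with diverging normalization, we identify the limit but do not construct a global clock.
- The amplitude is obtained only for continuously differentiable exponents.
- The processes of Theorem 3 are not derived from a microscopic dynamics.

Which exponents can arise from local dynamics with detailed balance remains open.

## References

[1] A. Coniglio and M. Nicodemi, *Scaling properties in off equilibrium dynamical processes*, cond-mat/9903019 (1999).

[2] A. Coniglio and M. Marinaro, Physica **54**, 261 (1971).

[3] L. F. Cugliandolo and J. Kurchan, J. Phys. A **27**, 5749 (1994); see also cond-mat/9403040.

[4] T. Böhmer et al., *Time reversibility during the ageing of materials*, arXiv:2312.02395; J. C. Dyre, *The material-time description of physical aging*, arXiv:2612.46360.

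[5] J. Kurchan, *Elementary constraints on autocorrelation function scalings*, cond-mat/0110628.

[6] L. Berthier, *Sub-aging in a domain growth model*, cond-mat/0003122, Eq. (4.4).

[7] J. Lamperti, Trans. Amer. Math. Soc. **104**, 62 (1962).

[8] K. J. Falconer, J. Theoret. Probab. **15**, 731 (2002). For a related homogeneity theorem in metric geometry, see E. Le Donne, Ann. Acad. Sci. Fenn. Math. **36**, 683 (2011).

[9] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987).

[10] O. Hölder, Ber. Verh. Sächs. Ges. Wiss. Leipzig, Math.-Phys. Cl. **53**, 1 (1901).

[11] B. Farb and J. Franks, Trans. Amer. Math. Soc. **355**, 4385 (2003).

[12] P. Lévy, C. R. Acad. Sci. Paris **198**, 424 (1934).

[13] T. J. Newman, A. J. Bray and M. A. Moore, Phys. Rev. B **42**, 4514 (1990); A. D. Rutenberg and A. J. Bray, Phys. Rev. Lett. **74**, 3836 (1995).
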